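\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}

\title[A direct proof of almost everywhere uniqueness of blow-ups]{A direct proof of almost everywhere uniqueness of blow-ups in the lower dimensional obstacle problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Colombo, Spolaor and Velichkov that solutions of the lower dimensional obstacle problem in $\R^d$ have a unique, two-dimensional blow-up at almost every free boundary point. The proof does not use rectifiability, treats all frequencies at once, and bounds the dimension of the exceptional set by $d-3$.
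\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$ and $s\in(0,1)$. We write $x=(x',x_d)\in\R^{d-1}\times\R$ and set
$$a:=1-2s,\qquad d\mu:=|x_d|^a\,dx,\qquad B_1':=B_1\cap\{x_d=0\}.$$
A function in $H^1(B_1,\mu)$ is \emph{admissible} if it is even in $x_d$ and nonnegative on $B_1'$. An admissible $u$ is a \emph{solution} of the lower dimensional obstacle problem if
\begin{equation}\label{e:problem}
\int_{B_1}|\nabla u|^2\,d\mu\le\int_{B_1}|\nabla v|^2\,d\mu\quad\text{for all admissible $v$ with }u-v\in H^1_0(B_1,\mu).
\end{equation}
Solutions in other balls centered on $\{x_d=0\}$, and in $\R^d$, are defined in the same way. The \emph{free boundary} $\Gamma(u)$ is the relative boundary of $\{u=0\}\cap B_1'$ in $B_1'$. The blow-up of $u$ at $x_0\in\Gamma(u)$ is \emph{unique} if the whole family
$$u_{x_0,r}(x):=\frac{u(x_0+rx)}{\|u(x_0+r\,\cdot)\|_{L^2(\de B_1)}}$$
has an admissible weak limit $u_{x_0}$ in $H^1(B_1,\mu)$ as $r\to0$.

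The following theorem, apart from its last sentence, is due to Colombo, Spolaor and Velichkov \cite{CSV}. The last sentence was proved for $s=1/2$ by Franceschini and Serra \cite{FrSe}; we know of no reference for the other values of $s$.

\begin{teo}\label{t:main}
If $u$ solves \eqref{e:problem}, then $\HH^{d-2}$-almost every $x_0\in\Gamma(u)$ has these properties:
\begin{enumerate}[(i)]
\item the blow-up $u_{x_0}$ is unique;
\item it is homogeneous of degree $2m$, $2m-1+s$ or $2m+2s$, with $m\ge1$ an integer;
\item $u_{x_0}(x)=\bar u(x'\cdot e,x_d)$, where $e\in\mathbb S^{d-2}$ and $\bar u$ is a homogeneous solution in $\R^2$.
\end{enumerate}
In fact, the set where one of these fails has Hausdorff dimension at most $d-3$ if $d\ge3$, and is empty if $d=2$.
\end{teo}

The proof in \cite{CSV} starts from the rectifiability of $\Gamma(u)$ and the almost everywhere classification of frequencies, and then studies the three families in (ii) one by one. Both inputs are theorems of Focardi and Spadaro \cite{FoSp}, and the first rests on the methods of Naber and Valtorta \cite{NaVa}. We use neither. We quote only the regularity of $u$ and the list of homogeneities in the plane, which \cite{CSV} also needs.

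The idea is as follows. The Weiss energy is linear in the defect of homogeneity $x\cdot\nabla u-\lambda u$, while its increments are quadratic in it. We show that the energy is nevertheless bounded by its increments at any $d-1$ points in general position (Lemma \ref{l:main}). The reason is that, on each half-circle around the plane through these points, $u$ satisfies one of only four \emph{linear} boundary conditions. Counting cubes then gives power decay of the energy outside a small set (Lemma \ref{l:count}), and decay gives uniqueness.

\begin{oss}[Related arguments]
The alternative between decay and concentration near a $(d-3)$-plane goes back to Simon \cite{Simon}. It was developed for two-valued harmonic functions by Krummel and Wickramasekera \cite{KrWi}, and the domain variation in Step 3 below is borrowed from these two works. The closest argument to ours is that of \cite{FrSe}, itself inspired by \cite{FRS}, which uses this alternative for $s=1/2$ and also avoids rectifiability. There one first performs a dimension reduction, then proves decay of the distance to the explicit planar solutions when this distance is small, and controls the loss at the remaining scales by a Monneau-type formula. These steps are not needed here, because Lemma \ref{l:main} has no smallness assumption, involves no reference profile, and concerns a monotone quantity. We do not recover the finer expansion of \cite{FrSe} or the measure bounds of \cite{FoSp}.

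Our counting combines Widman's hole-filling \cite{Wi} with the idea, familiar from \cite{NaVa}, of following the points where the energy does not drop. Step 1 is a quantitative form of the usual cone-splitting, and Lemma \ref{l:circle} is a relative of the planar epiperimetric inequality of \cite{CSV20}.
\end{oss}

\section{Main lemmas and proof of Theorem \ref{t:main}}\label{s:main}

These are the two results that we quote.

\smallskip
\noindent$\bullet$ {\bf Regularity} (\cite{CSS}; see \cite[Section 2.1]{FoSp}). A solution $u$ is continuous, and it is smooth in $\{x_d\ne0\}$, where $\operatorname{div}(|x_d|^a\nabla u)=0$. Locally in $B_1\cap\{x_d\ge0\}$, we have $\nabla_{x'}u\in C^{0,s}$ and $x_d^a\de_du\in C^{0,t}$ for all $t<1-s$. These norms and $\sup|u|$ are locally bounded by $C\|u\|_{L^2(B_1,\mu)}$, and
\begin{equation}\label{e:compl}
u\cdot x_d^a\de_du=0\quad\text{on }B_1'.
\end{equation}
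In particular, solutions that converge in $L^2_{\rm loc}(\mu)$ converge locally uniformly. Moreover, $u$, $\nabla_{x'}u$ and $x_d^a\de_du$ vanish at any $x_0\in\Gamma(u)$, so $u(x)=O(|x-x_0|^t)$ for all $t<1+s$.

\smallskip
\noindent$\bullet$ {\bf Planar solutions} (\cite[Proposition A.1]{FoSp}). If a nonzero solution in $\R^2$ is homogeneous of degree $\lambda\ge1+s$, then $\lambda\in\{2m,\,2m-1+s,\,2m+2s\}$ for an integer $m\ge1$.

\smallskip
Put $n:=d+a$ and fix any real $\lambda\ge1$. For $p\in B_1'$ and $0<r<1-|p|$, define
$$H(p,r):=\int_{B_r(p)}u^2\,d\mu,\qquad D(p,r):=\int_{B_r(p)}u\,(x-p)\cdot\nabla u\,d\mu,$$
$$w_p:=(x-p)\cdot\nabla u-\lambda u,\qquad W(p,r):=\frac1{r^{n+2\lambda}}\int_{B_r(p)}u\,w_p\,d\mu=\frac{D-\lambda H}{r^{n+2\lambda}}.$$
Thus $D/H$ and $W$ are solid versions (compare \cite{Ku}) of Almgren's frequency and of the Weiss energy, used for this problem in \cite{ACS,GaPe}. The next facts are standard computations, which we carry out in Appendix \ref{a}.

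\smallskip
\noindent$\bullet$ {\bf First variations.} Let $\varphi:=\frac12(r^2-|x|^2)$, and let $z$ be the orthogonal projection of $x$ on a $k$-dimensional subspace containing the $x_d$-axis. Then
\begin{gather}
\int_{B_r}\varphi|\nabla u|^2\,d\mu=\int_{B_r}u\,x\cdot\nabla u\,d\mu,\label{e:outer}\\
\int_{B_r}\Big[\big((k+a)\varphi-|z|^2\big)|\nabla u|^2-2\varphi|\nabla_zu|^2+2(x\cdot\nabla u)(z\cdot\nabla u)\Big]d\mu=0.\label{e:inner}
\end{gather}

\noindent$\bullet$ {\bf Monotonicity.} The function $W(p,\cdot)$ is nondecreasing, and
\begin{equation}\label{e:drop}
\frac1{r^{n+2\lambda}}\int_{B_r(p)}w_p^2\,d\mu\le C\big(W(p,2r)-W(p,r)\big).
\end{equation}
For $p\in\Gamma(u)$, the ratio $D/H$ decreases to a limit $N(p)\ge1+s$ as $r\downarrow0$, and
\begin{equation}\label{e:order}
H(p,r)=r^{\,n+2N(p)+o(1)}.
\end{equation}
In particular, $W(p,\cdot)\ge0$ if $N(p)\ge\lambda$.

\smallskip
\noindent$\bullet$ {\bf Caccioppoli inequalities.} If $u,v$ are solutions in $B_3$ and $p\in\{x_d=0\}$, then
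\begin{equation}\label{e:cacc}
\int_{B_1}|\nabla(u-v)|^2d\mu\le C\int_{B_2}(u-v)^2d\mu,\qquad\int_{B_1}|\nabla w_p|^2d\mu\le C\int_{B_2}w_p^2\,d\mu.
\end{equation}
Second derivatives of $u$ are always taken classically in $\{x_d\neq0\}$.

\smallskip
To measure how far $u$ is from a function of two variables, we use
$$T(p,r):=\frac1{r^{n+2\lambda-2}}\min_V\int_{B_r(p)}|\nabla_Vu|^2\,d\mu,$$
where $V$ ranges over the $(d-2)$-dimensional subspaces of $\{x_d=0\}$. We call points $p_0,\dots,p_{d-2}\in\{x_d=0\}$ \emph{$(\eta,r)$-independent} if, for each $i\ge1$, we have $|p_i-p_0|\le r$ and $p_i$ is at distance at least $\eta r$ from the affine span of $p_0,\dots,p_{i-1}$.

\begin{lemma}[Hole-filling lemma]\label{l:main}
Let $\lambda\ge1$ and $\eta\in(0,1)$. There is $C=C(d,s,\lambda,\eta)$ such that, for every solution $u$ and all $(\eta,r)$-independent points with $\overline{B_{7r}(p_0)}\subset B_1$,
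$$W(p_0,r)+T(p_0,r)\le C\sum_{i=0}^{d-2}\big(W(p_i,6r)-W(p_i,r)\big).$$
\end{lemma}

We reduce this to an inequality in one variable. Let $\sigma(\theta):=\sin^a\theta$.

\begin{lemma}[Half-circle lemma]\label{l:circle}
Let $\kappa\in\R$ and $v\in C^2(0,\pi)$. Suppose that $v$ and $\sigma v'$ extend continuously to $[0,\pi]$, and that at each endpoint one of them vanishes. Then, with $f:=-\sigma^{-1}(\sigma v')'-\kappa v$,
$$\int_0^\pi\big(|v'|^2-\kappa v^2\big)\sigma\,d\theta\le C(s,\kappa)\int_0^\pi f^2\sigma\,d\theta.$$
\end{lemma}

\begin{proof}
We may assume $f\in L^2(\sigma)$. Since $\sigma$ and $1/\sigma$ are integrable, $H^1((0,\pi),\sigma)$ contains $v$ and embeds compactly in $C[0,\pi]$, hence in $L^2(\sigma)$. Let $X$ be the subspace of functions vanishing at those endpoints where $v$ does. The form $\int g'h'\sigma$ on $X$ has eigenvalues $\kappa_j\to\infty$, and its eigenfunctions $e_j$ form an orthonormal basis of $L^2(\sigma)$. For $g\in X$, integration by parts produces no boundary terms, so
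$$\int_0^\pi(v'g'-\kappa vg)\,\sigma\,d\theta=\int_0^\pi fg\,\sigma\,d\theta.$$
With $g=e_j$, we see that the Fourier coefficients satisfy $f_j=(\kappa_j-\kappa)v_j$. With $g=v$, we get
$$\int_0^\pi\big(|v'|^2-\kappa v^2\big)\sigma\,d\theta=\sum_jf_jv_j=\sum_{\kappa_j\ne\kappa}\frac{f_j^2}{\kappa_j-\kappa}\le C\sum_jf_j^2.$$
There are only four possible spaces $X$, so $C$ does not depend on $v$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:main}]
Replacing $u$ by $r^{-\lambda}u(p_0+r\,\cdot)$, we may assume that $p_0=0$, $r=1$, and $u$ is a solution in $B_7$. After a rotation in $x'$, the points $p_i$ span $V=\R^{d-2}\times\{0\}$. Write $x=y+z$, with $y\in V$ and $z=(0,\rho\cos\theta,\rho\sin\theta)\in V^\perp$; if $d=2$, all terms involving $y$ are absent. Set
$$w:=x\cdot\nabla u-\lambda u,\qquad\kappa:=\lambda(\lambda+a),\qquad\delta:=\sum_{i=0}^{d-2}\int_{B_2}w_{p_i}^2\,d\mu.$$
Since $B_2\subset B_3(p_i)$, by \eqref{e:drop} and monotonicity it is enough to show $W(0,1)+T(0,1)\le C\delta$.

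\smallskip
\noindent\emph{Step 1: derivatives along $V$.} We have $p_i\cdot\nabla u=w-w_{p_i}$. By independence, each $\de_{y_j}u$ is therefore a linear combination of the $w_{p_i}$, with coefficients bounded by $C(d,\eta)$. Hence \eqref{e:cacc} gives
\begin{equation}\label{e:step1}
\int_{B_1}\big(w^2+|\nabla w|^2+|\nabla_yu|^2+|\nabla\nabla_yu|^2\big)\,d\mu\le C\delta.
\end{equation}
In particular, $T(0,1)\le C\delta$.

\smallskip
\noindent\emph{Step 2: half-circles.} In $\{x_d>0\}$, the equation for $u$ reads
$$(\rho\de_\rho)^2u+a\,\rho\de_\rho u+\sigma^{-1}\de_\theta(\sigma\de_\theta u)+\rho^2\Delta_yu=0.$$
Since $\rho\de_\rho u-\lambda u=w-y\cdot\nabla u$, we can rewrite it as
$$-\sigma^{-1}\de_\theta(\sigma\de_\theta u)-\kappa u=f,\qquad f:=(\rho\de_\rho+\lambda+a)(w-y\cdot\nabla u)+\rho^2\Delta_yu.$$
By \eqref{e:step1}, $\int_{B_1}f^2\,d\mu\le C\delta$. Moreover,
$$\sigma\de_\theta u=-\rho\sin^{1+a}\theta\;\de_{d-1}u+\rho^{1-a}\cos\theta\;x_d^a\de_du,$$
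so by regularity and \eqref{e:compl}, Lemma \ref{l:circle} applies to $\theta\mapsto u$ for every fixed $y$ and $\rho>0$. As $d\mu=\rho^{1+a}\sigma\,d\theta\,d\rho\,dy$ and $u$ is even, integration over $|y|^2+\rho^2<1$ yields
\begin{equation}\label{e:step2}
\int_{B_1}\big(|\de_\theta u|^2-\kappa u^2\big)\,d\mu\le C\delta.
\end{equation}

\noindent\emph{Step 3: back to the Weiss energy.} We use \eqref{e:inner} with $k=2$ and $r=1$. Since $|z|^2|\nabla_zu|^2=(z\cdot\nabla u)^2+|\de_\theta u|^2$ and $x=y+z$, its integrand equals
$$a\varphi|\nabla u|^2+(x\cdot\nabla u)^2-|\de_\theta u|^2+(2\varphi-|z|^2)|\nabla_yu|^2-(y\cdot\nabla u)^2.$$
Applying \eqref{e:outer} to the first term and \eqref{e:step1} to the last two, we obtain
$$\int_{B_1}\big(a\,u\,x\cdot\nabla u+(x\cdot\nabla u)^2-|\de_\theta u|^2\big)\,d\mu\le C\delta.$$
Substituting $x\cdot\nabla u=\lambda u+w$ and using \eqref{e:step2}, we conclude that
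$$(2\lambda+a)\,W(0,1)+\int_{B_1}w^2\,d\mu\le\int_{B_1}\big(|\de_\theta u|^2-\kappa u^2\big)\,d\mu+C\delta\le C\delta.$$
Since $2\lambda+a>1$, the lemma follows.
\end{proof}

The next lemma involves no equation.

\begin{lemma}[Counting lemma]\label{l:count}
Let $E$ be a subset of a cube $Q_0\subset\R^{d-1}$ of diameter $r_0$, and let $F:E\times(0,6r_0]\to[0,\infty)$ be bounded and nondecreasing in the second variable. Suppose that for each $\eta\in(0,1)$ there is $C_\eta>0$ such that
\begin{equation}\label{e:hole}
F(p_0,r)\le C_\eta\sum_{i=0}^{d-2}\big(F(p_i,6r)-F(p_i,r)\big)
\end{equation}
for all $r\le r_0$ and all $(\eta,r)$-independent points of $E$. Let $\beta>d-3$ and $\beta\ge0$. Then there is $\alpha>0$, depending only on $d$, $\beta$ and the constants $C_\eta$, such that
$$F(p,r)=O(r^{2\alpha})\quad\text{as }r\to0,\qquad\text{for $\HH^\beta$-almost every }p\in E.$$
\end{lemma}

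\begin{proof}
Write $\beta=d-3+3\eps$, and let $M\ge6$ be an integer to be chosen. Let $\QQ_k$ be the subdivision of $Q_0$ into equal cubes of diameter $r_k:=M^{-k}r_0$. For $Q\in\QQ_k$, put
$$\omega(Q):=\sup_{p\in E\cap Q}F(p,6r_k),\qquad\text{with }\sup\emptyset:=0.$$
Take $\eta:=1/M$, define $\gamma\in(0,1)$ by $\gamma=(d-1)C_\eta(1-\gamma)$, and consider
$$G:=\{p\in E\cap Q:\ F(p,r_k)>\gamma\,\omega(Q)\}.$$
This set contains no $(\eta,r_k)$-independent family, for otherwise \eqref{e:hole} would give
$$\gamma\,\omega(Q)<F(p_0,r_k)\le(d-1)C_\eta(1-\gamma)\,\omega(Q)=\gamma\,\omega(Q).$$
Choosing points $p_0,p_1,\dots$ in $G$ for as long as possible, we find that $G$ lies within distance $\eta r_k=r_{k+1}$ of an affine $(d-3)$-plane; if $d=2$, then $G$ is empty. So $G$ meets at most $cM^{d-3}$ of the $M^{d-1}$ cubes $Q'\in\QQ_{k+1}$ contained in $Q$, where $c=c(d)$.

Since $6r_{k+1}\le r_k$, every such $Q'$ has $\omega(Q')\le\omega(Q)$, and $\omega(Q')\le\gamma\,\omega(Q)$ if $Q'$ misses $G$. Now fix $M$ with $c+1\le M^\eps$, and then $\nu>0$ with $\gamma^\nu=M^{-2}$. We get
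$$\sum_{Q'\subset Q}\omega(Q')^\nu\le\big(cM^{d-3}+\gamma^\nu M^{d-1}\big)\,\omega(Q)^\nu\le M^{d-3+\eps}\omega(Q)^\nu,$$
and by induction $\sum_{Q\in\QQ_k}\omega(Q)^\nu\le M^{k(d-3+\eps)}\omega(Q_0)^\nu$.

Call $Q\in\QQ_k$ \emph{bad} if $\omega(Q)^\nu>M^{-k\eps}$. There are at most $M^{k(\beta-\eps)}\omega(Q_0)^\nu$ bad cubes in $\QQ_k$, so the sum of $(\operatorname{diam}Q)^\beta$ over the bad cubes of all generations is finite. Hence $\HH^\beta$-almost every $p\in E$ lies in only finitely many of them. At such a point $F(p,6r_k)\le M^{-k\eps/\nu}$ for all large $k$, and monotonicity gives the claim with $2\alpha=\eps/\nu$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{t:main}]
Fix $\beta>d-3$ with $\beta\ge0$; for instance, $\beta=d-2$. It suffices to prove (i)--(iii) at $\HH^\beta$-almost every point of $\Gamma(u)$.

\smallskip
\noindent\emph{Decay.} Fix $\lambda\ge1$. Cover $B_1'$ by countably many cubes $Q_0\subset B_1'$, each at distance at least $8r_0$ from $\de B_1$, where $r_0=\operatorname{diam}Q_0$. In each of them, set
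$$E:=\{p\in\Gamma(u)\cap Q_0:\ N(p)\ge\lambda\},\qquad F(p,r):=W(p,r)+\inf_{0<t\le r_0}T(p,t).$$
Then $F$ is nonnegative, bounded and nondecreasing in $r$. Its second term does not depend on $r$, so Lemma \ref{l:main} gives \eqref{e:hole}. By Lemma \ref{l:count}, there is $\alpha=\alpha(\lambda)>0$, independent of $Q_0$, such that $\HH^\beta$-almost every $x_0\in\Gamma(u)$ with $N(x_0)\ge\lambda$ satisfies
\begin{equation}\label{e:decay}
0\le W(x_0,r)=O(r^{2\alpha})\qquad\text{and}\qquad\liminf_{t\to0}T(x_0,t)=0.
\end{equation}
For the second assertion, note that the infimum in $F$ must vanish. Since $t^{n+2\lambda-2}T(x_0,t)$ is nondecreasing, a positive lower bound for $T(x_0,\cdot)$ near $0$ would give one on all of $(0,r_0]$.

\smallskip
\noindent\emph{Convergence.} We claim that (i)--(iii) hold if $x_0$ satisfies \eqref{e:decay} and $\lambda\le N(x_0)<\lambda+\alpha$. Let $v_r(x):=r^{-\lambda}u(x_0+rx)$. By \eqref{e:drop},
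$$\|r\de_rv_r\|^2_{L^2(B_1,\mu)}=\frac1{r^{n+2\lambda}}\int_{B_r(x_0)}w_{x_0}^2\,d\mu\le C\,W(x_0,2r)=O(r^{2\alpha}).$$
Integrating in $r$, we find a function $b$ with $\|v_r-b\|_{L^2(B_1,\mu)}=O(r^\alpha)$. On the other hand, \eqref{e:order} says that
$$\|v_r\|_{L^2(B_1,\mu)}=r^{\,N(x_0)-\lambda+o(1)}.$$
As $N(x_0)-\lambda<\alpha$, this forces $b\ne0$, and then $\lambda=N(x_0)\ge1+s$.

The identity $v_r(tx)=t^\lambda v_{tr}(x)$ shows that $b$ extends to a $\lambda$-homogeneous function and that $v_r\to b$ in $L^2_{\rm loc}(\R^d,\mu)$. The convergence is locally uniform by regularity, and strong in $H^1_{\rm loc}(\R^d,\mu)$ by \eqref{e:cacc} applied to $v_r-v_t$. Thus $b$ is a solution, and
$$u_{x_0,r}=\frac{v_r}{\|v_r\|_{L^2(\de B_1)}}\longrightarrow\frac{b}{\|b\|_{L^2(\de B_1)}}\quad\text{in }H^1(B_1,\mu).$$
This is (i).

By \eqref{e:decay}, there are $t_j\to0$ and $(d-2)$-dimensional subspaces $V_j\to V$ of $\{x_d=0\}$ with $\int_{B_1}|\nabla_{V_j}v_{t_j}|^2\,d\mu\to0$. So $\nabla_Vb=0$ in $B_1$, and everywhere by homogeneity. Hence $b(x)=\bar b(x'\cdot e,x_d)$, where $e\in\mathbb S^{d-2}$ is orthogonal to $V$. Testing the variational inequality \eqref{e:vi} for $b$ with a planar perturbation times a cutoff on $V$ shows that $\bar b$ is a solution in $\R^2$. This is (iii), and (ii) follows from the list of planar homogeneities.

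\smallskip
\noindent\emph{Conclusion.} For every $\lambda\ge1$, we have proved (i)--(iii) at $\HH^\beta$-almost every $x_0$ with $N(x_0)\in[\lambda,\lambda+\alpha(\lambda))$. It remains to note that countably many of these intervals cover $[1,\infty)$. Indeed, the union $U$ of the open intervals $(\lambda,\lambda+\alpha(\lambda))$ is the union of countably many of them. The set $[1,\infty)\setminus U$ is countable, because the open intervals attached to its points are pairwise disjoint.
\end{proof}

\appendix

\section{About the standard facts in Section \ref{s:main}}\label{a}

\noindent{\bf First variations.} Let first $\varphi$ be smooth, radial and compactly supported. For small $|t|$, the functions $(1+t\varphi)u$ and $u\circ(\mathrm{id}+t\varphi z)^{-1}$ are competitors in \eqref{e:problem}. The map $\mathrm{id}+t\varphi z$ multiplies the weight by $(1+t\varphi)^a$. Differentiating the two energies at $t=0$ gives
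\begin{gather*}
\int\big(\varphi|\nabla u|^2+u\nabla\varphi\cdot\nabla u\big)\,d\mu=0,\\
\int\Big[\big((k+a)\varphi+z\cdot\nabla\varphi\big)|\nabla u|^2-2\varphi|\nabla_zu|^2-2(\nabla\varphi\cdot\nabla u)(z\cdot\nabla u)\Big]d\mu=0.
\end{gather*}
By approximation we may take $\varphi=\frac12(r^2-|x|^2)_+$, which yields \eqref{e:outer} and \eqref{e:inner}.

\smallskip
\noindent{\bf Monotonicity.} Let $p=0$. Scaling gives $rH'=nH+2D$. By \eqref{e:outer}, and then \eqref{e:inner} with $z=x$,
$$rD'=r^2\int_{B_r}|\nabla u|^2\,d\mu=nD+2\int_{B_r}(x\cdot\nabla u)^2\,d\mu.$$
Therefore $rW'=2r^{-n-2\lambda}\int_{B_r}w_0^2\,d\mu$, and integration over $(r,2r)$ gives \eqref{e:drop}. If $0\in\Gamma(u)$, then $H>0$, and by the Cauchy--Schwarz inequality
$$r\Big(\frac DH\Big)'=\frac2{H^2}\Big(H\int_{B_r}(x\cdot\nabla u)^2\,d\mu-D^2\Big)\ge0.$$
Since $D\ge0$ by \eqref{e:outer}, the limit $N(0)$ is finite. Integrating $r(\log H)'=n+2D/H$ gives \eqref{e:order}. The bound $u=O(|x|^t)$ for $t<1+s$ then shows that $N(0)\ge1+s$.

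\smallskip
\noindent{\bf Caccioppoli inequalities.} By convexity, a solution satisfies
\begin{equation}\label{e:vi}
\int\nabla u\cdot\nabla g\,d\mu\ge0\quad\text{whenever $g$ has compact support and $u+g$ is admissible,}
\end{equation}
and in the whole space this characterizes solutions. Let $\zeta\in C_c^\infty(B_2)$ be radial, with $0\le\zeta\le1$ and $\zeta=1$ on $B_1$. Use \eqref{e:vi} for $u$ with $g=\zeta^2(v-u)$, and for $v$ with $-g$. The sum is $\int\nabla(u-v)\cdot\nabla\big(\zeta^2(u-v)\big)\,d\mu\le0$, and the first inequality in \eqref{e:cacc} follows by Cauchy--Schwarz.

For the second, apply this to the solution $v(x)=t^{-\lambda}u(p+t(x-p))$, divide by $(t-1)^2$ and let $t\to1$. The quotients $(v-u)/(t-1)$ converge to $w_p$ smoothly in $\{x_d\neq0\}$. They are uniformly bounded in $B_2$, because $w_p$ is locally bounded by regularity. We conclude by Fatou's lemma on the left and dominated convergence on the right.

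\end{document}
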